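\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{repmain}{Theorem~\ref{thmmain}}
\newtheorem*{repschur}{Theorem~\ref{thmschur}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{pnum}{\begin{enumerate}[label=(\roman*),itemsep=0pt]}{\end{enumerate}}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\snc}{\mathsf{sn}_{\cC}}
\newcommand{\SNC}{\mathsf{SN}_{\cC}}
\newcommand{\Proj}{\mathsf{Proj}\,}
\newcommand{\Surf}{\mathsf{Surf}}
\newcommand{\vect}{\mathsf{vect}}
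\newcommand{\id}{\mathrm{id}}
\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\Disk}{\mathbb{D}}

\title{\large\bfseries The Lyubashenko Modular Functor for Drinfeld Centers\\ via a Schur Lemma for String-Nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
By a theorem of M\"uller, Schweigert, Woike and Yang, the string-nets with projective labels in a pivotal finite tensor category $\cC$ model the Lyubashenko modular functor of the Drinfeld center $Z(\cC)$. Their proof passes through classification theorems for Swiss-Cheese algebras, cyclic framed $E_2$-algebras and modular functors. We give an elementary proof, in the same generality, that needs none of these. It rests on two observations: An endomorphism of the string-net spaces that commutes with Wilson lines is a scalar, and a Wilson line can be produced by moving a small hole through the surface.
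\end{abstract}

\tableofcontents

\section{Introduction and summary}

A tensor category $\cC$ can be turned into representations of mapping class groups in two rather different ways. One can draw graphs labeled by $\cC$ on a surface and impose the relations that hold in disks. This yields the \emph{string-net spaces} of Levin-Wen~\cite{LW} and Kirillov~\cite{Kir}, on which diffeomorphisms act by moving the graphs. Alternatively, one can feed the Drinfeld center $Z(\cC)$ into Lyubashenko's construction~\cite{Lyu95,Lyu96}, in which generators of the mapping class groups act by algebraically defined operators. Both procedures respect the gluing of surfaces and thereby produce \emph{modular functors}.

For spherical fusion categories, Kirillov~\cite{Kir} and Bartlett~\cite{Bar} identified the string-net representations of closed surfaces with those of the Turaev-Viro theory, and hence with those of the center. M\"uller, Schweigert, Woike and Yang~\cite{MSWY} treated all pivotal finite tensor categories. They built a modular functor $\SNC$ from graphs with projective labels and proved that it is equivalent to the Lyubashenko modular functor of $Z(\cC)$ \cite[Theorem~7.1]{MSWY}. For non-spherical $\cC$, the latter means the generalization constructed by Brochier-Woike~\cite[Section~8.4]{BW}.

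The proof in \cite{MSWY}, which is the only one that we are aware of, calls on four substantial results: Idrissi's description of categorical Swiss-Cheese algebras~\cite{Idr}, the classification of cyclic framed $E_2$-algebras~\cite{MW23}, the classification of ribbon Grothendieck-Verdier structures on a balanced braided category~\cite{MW24}, and the theorem, proved with factorization homology, that a modular functor is determined by its genus zero part~\cite{BW}. In this article, we replace all four by short arguments with graphs and disks on a surface.

\subsection*{The main result}
Modular functors and their equivalences are understood in the sense of \cite[Section~3]{BW}, as they are in \cite{MSWY}. We recall the definitions in Section~\ref{secmf}.

\begin{repmain}
Let $\cC$ be a pivotal finite tensor category. Every modular functor whose underlying balanced braided category is $Z(\cC)$ is equivalent to $\SNC$. In particular, $\SNC$ is equivalent to the Lyubashenko modular functor of $Z(\cC)$.
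\end{repmain}

There is no assumption on semisimplicity, sphericality or the characteristic. All we need to know about the Lyubashenko modular functor is that it is a modular functor with underlying balanced braided category $Z(\cC)$, which it is by construction. No result of \cite{MSWY} is used. The proof relies on the standard facts (A1)--(A3) about finite tensor categories listed in Section~\ref{secsn}, on Morita theory, and on elementary surface topology.

\subsection*{The proof strategy}
A strand labeled by an object of $Z(\cC)$ can be laid over any string-net, with the half braiding at the crossings. We call it a \emph{Wilson line}. The proof has three steps.

\begin{pnum}
\item On a disk with holes, we join each hole to the outer boundary by a Wilson line and evaluate the planar diagram. This one map identifies the circle category with $Z(\cC)$, including the product, the braiding and the balancing (Section~\ref{seccenter}). Since every genus zero surface is a disk with holes plus a cap, the comparison in genus zero follows quickly (Section~\ref{secmf}).

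\item A Wilson line can sever any edge of a string-net, and it can draw any new one. This gives a Schur lemma (Section~\ref{secschur}).

\item Any way of cutting a surface into genus zero pieces now yields an isomorphism between the values of the two modular functors. It is compatible with moving a small hole, even across a cut, because the cut can be traded for a parallel one. But a moving hole draws a Wilson line. By the Schur lemma, the isomorphism is therefore independent of the cuts up to a scalar, and the theorem follows (Section~\ref{seccomparison}).
\end{pnum}

The precise statement in the second step is the following:

\begin{repschur}
Let $\Sigma$ be a connected surface with non-empty boundary. A natural endomorphism of $\snc(\Sigma;-)$ that commutes with all Wilson lines is a scalar.
\end{repschur}

Handlebodies, generators for mapping class groups of positive genus and the distinguished invertible object do not occur anywhere in the argument.

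\subsection*{Relation to earlier work}
Several ingredients are known, and are proved here only to make the argument complete. Excision (Lemma~\ref{lemexcision}) is due to \cite[Section~3]{MSWY} in this setting, see also \cite{Wal,RST}. Crossing string-nets by means of half braidings goes back to \cite{Kir}. The case of one hole in Proposition~\ref{propplanar} amounts to the calculations of the circle category and its balancing in \cite[Sections~4 and~7]{MSWY}, which follow \cite{Kir,KST}. The first step in the proof of Proposition~\ref{propgenuszero} is the special case that we need of the uniqueness of ribbon dualizing objects~\cite{BD,MW24}.

The idea of controlling higher genus through operators built from genus zero data appears in the work of Andersen-Ueno~\cite{AU}. It also underlies~\cite{BW}, where additional holes are used to let factorization homology act; the uniqueness theorem obtained there holds far beyond Drinfeld centers, and we do not reprove it in that generality. That an irreducible algebra of observables pins down a projective mapping class group action is a principle familiar from Roberts~\cite{Rob} and Alekseev-Schomerus~\cite{AS}. It was carried over to non-semisimple modular categories by Faitg~\cite{Fai} and Woike~\cite{Woi}. What we add is the direct string-net proof of Theorem~\ref{thmschur}, the argument with parallel cuts that makes it applicable, and the uniform treatment of genus zero.

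\section{The non-semisimple string-net construction and its Wilson lines}\label{secsn}

In this section, we recall string-nets, prove excision and introduce Wilson lines. Throughout, $\cC$ is a pivotal finite tensor category over an algebraically closed field $k$, with unit $I$ and duality $-^\vee$. We suppress associators and the pivotal structure. Our algebraic input is the following:

\begin{enumerate}[label=(A\arabic*)]
\item The monoidal product is exact. The projective objects form a tensor ideal $\Proj\cC$, are closed under duals and coincide with the injective objects \cite[Sections~4.2 and~6.1]{EGNO}. Since $I$ is simple, a non-zero morphism out of $I$ is monic.

\item The center $Z(\cC)$ is a braided finite tensor category. We draw the half braiding $\sigma_{Y,X}:Y\otimes X\to X\otimes Y$ of $Y\in Z(\cC)$ with $Y$ on top. The braiding is $c_{Y,Y'}=\sigma_{Y,Y'}$, and the balancing $\theta_Y$ is the curl obtained by closing the left strand of $c_{Y,Y}$, as in \cite{MSWY}. The forgetful functor $U:Z(\cC)\to\cC$ has a left adjoint $F$ with $UFP=\int^{X\in\cC}X^\vee\otimes P\otimes X$. If $\iota_X$ denotes the structure maps of this coend, then the unit of the adjunction is $\eta=\iota_I$, and
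\begin{equation}\label{eqiota}
\iota_X=(\mathrm{ev}_X\otimes\id)\circ(\id_{X^\vee}\otimes\sigma_{FP,X})\circ(\id_{X^\vee}\otimes\eta\otimes\id_X)\ ,
\end{equation}
see \cite{DS,BV}. In words, $\iota_X$ is the vertex $\eta$ followed by a crossing over $X$.

\item The functor $Z(\cC)\boxtimes Z(\cC)^{\mathrm{rev}}\to Z(Z(\cC))$ given by the braiding and its inverse is an equivalence \cite[Proposition~4.4]{ENO}. Hence an invertible $L\in Z(\cC)$ whose double braiding with every object is trivial is isomorphic to $I$, because $L\boxtimes I$ and $I\boxtimes L$ have the same image.
\end{enumerate}

We identify a functor on $\cC^n$ that is exact in each variable with its exact extension to the Deligne product $\cC^{\boxtimes n}$, and we set $R:=\int^{X\in\cC}X^\vee\boxtimes X\in\cC\boxtimes\cC$.

\begin{lemma}\label{lemR}
\begin{pnum}
\item For an exact functor $G$ from $\cC\boxtimes\cC$ to a finite category, $G(R)$ is the coend of $G(X^\vee\boxtimes X)$, both over $X\in\cC$ and over $X\in\Proj\cC$.
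\item The structure map $I\boxtimes I\to R$ is monic.
\item If $P$ is projective, then $UFP$ is projective and $\eta:P\to UFP$ has a retraction.
\end{pnum}
\end{lemma}

\begin{proof}
Write $\cC$ as the category of left modules over a finite-dimensional algebra $A$, and use the duality to identify the first factor of $\cC\boxtimes\cC$ with right modules. Then $X^\vee\boxtimes X$ is the bimodule $X^*\otimes_kX$. Over either category, its coend is $A^*$, and the structure maps take matrix coefficients. Since $G$ is given by tensoring with a bimodule, it preserves these colimits. This proves~(i). The map in (ii) is non-zero and has a simple source. By (i), $UFP$ is the image of $R$ under the exact functor $X'\boxtimes X\mapsto X'\otimes P\otimes X$. A composition series of $R$ therefore gives a filtration of $UFP$ with projective quotients. Finally, $\eta$ is monic by (ii), and it splits because $P$ is injective.
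\end{proof}

Surfaces are compact and oriented and have parametrized boundary circles. The following definition spells out the colimit used in \cite[Section~2]{MSWY}.

\begin{definition}
A \emph{net} on a surface $\Sigma$ is an embedded finite graph without isolated vertices whose legs end transversally on $\partial\Sigma$ and which meets every component of $\Sigma$ and of $\partial\Sigma$. Its oriented edges are labeled by projective objects and its vertices by morphisms of $\cC$. The labeled endpoints form its \emph{boundary label}. The \emph{string-net space} $\snc(\Sigma;b)$ is spanned by the nets with boundary label $b$, subject to linearity in the vertex labels and to the following relation: If the boundary of a disk in the interior of $\Sigma$ meets the net, and does so transversally, then the part of the net in this disk may be replaced by one vertex labeled by its evaluation in $\cC$.
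\end{definition}

Isotopic nets give the same string-net because isotopies are composed of isotopies supported in small disks~\cite[Corollary~1.3]{EK}. Therefore mapping classes act. We write $|b|$ for the tensor product of the objects in a label $b$ on a circle, read from the base point, and $b^\vee$ for the reflected label with dual objects. For the disk $\Disk$, evaluation is an isomorphism $\snc(\Disk;b)\cong\cC(I,|b|)$, whose inverse draws a single vertex.

The non-empty labels on a circle are the objects of a category $\snc(\Sone)$ with morphism spaces $\snc(\Sone\times[0,1];b^\vee,b')$. Gluing on collars makes $\snc(\Sigma;-)$ a functor in the label of each boundary circle. The analogous category of labels on an interval is equivalent to $\Proj\cC$ by the formula for the disk.

From now on, an \emph{arc} is a properly embedded oriented interval whose ends avoid the boundary label under consideration.

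\begin{lemma}[Excision]\label{lemexcision}
Let $\Sigma_\gamma$ be obtained by cutting $\Sigma$ along a simple closed curve or an arc $\gamma$. Then gluing of nets is an isomorphism
\[
\int^{x}\snc(\Sigma_\gamma;b,x^\vee,x)\xrightarrow{\ \cong\ }\snc(\Sigma;b)\ ,
\]
where $x$ runs over $\snc(\Sone)$ for a curve and over $\Proj\cC$ for an arc.
\end{lemma}

\begin{proof}
We may assume that $\Sigma$ is connected, and we construct the inverse. A net $\Gamma$ that is transversal to $\gamma$ and meets it can be cut, and so defines a class $[\Gamma]$ in the coend. A generic isotopy consists of three types of moves: isotopies away from $\gamma$, sliding intersection points along $\gamma$, and passing a vertex or a turning point across $\gamma$. As long as the net keeps meeting $\gamma$, they preserve $[\Gamma]$, since the last two are instances of the coend relation.

If $\Gamma$ misses $\gamma$, choose an embedded path $p$ from an edge of $\Gamma$ to $\gamma$ whose interior misses both. Push a finger of the edge along $p$ across $\gamma$ to obtain $\Gamma_p$, and set $[\Gamma]:=[\Gamma_p]$. For disjoint paths $p$ and $p'$, pushing both fingers shows $[\Gamma_p]=[\Gamma_{p'}]$. If $p$ and $p'$ intersect, follow $p'$ up to the first intersection and continue alongside $p$. The new path is disjoint from $p$ and, after a small push, meets $p'$ less often than $p$ does. By induction, $[\Gamma]$ does not depend on $p$.

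A finger can always be placed away from a given small move, so $[\Gamma]$ is now invariant under all isotopies. The disk in a defining relation can be isotoped off $\gamma$, and a finger can be placed outside of it. The relation then holds on $\Sigma_\gamma$. Hence $[-]$ descends to $\snc(\Sigma;b)$, and it is inverse to gluing by construction.
\end{proof}

Suppose that $\Sigma$ is connected and $\partial\Sigma\ne\emptyset$, and let $\gamma_1,\dots,\gamma_r$ be disjoint arcs that cut $\Sigma$ into a disk. Define $G:\cC^{\boxtimes2r}\to\vect$ by placing the $2r$ arguments on the left and right sides of the arcs, reading off the tensor product $w$ of all objects on the boundary of the disk, including those of $b$, and taking $\cC(I,w)$. Since $b$ contains a projective object, which we can rotate into the first argument of the hom, $G$ is exact. Lemmas~\ref{lemexcision} and~\ref{lemR} give
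\begin{equation}\label{eqpolygon}
\snc(\Sigma;b)\cong G(R^{\boxtimes r})\ .
\end{equation}
This space is finite-dimensional, and it contains $G(I^{\boxtimes 2r})$. The latter is non-zero if $b$ consists of two adjacent points $P,P^\vee$ on each circle, with $P\ne0$. Thus the functor $\snc(\Sigma;-)$ is non-zero.

\begin{definition}
Let $\gamma$ be an arc in $\Sigma$, and let $Y\in Z(\cC)$ be such that $UY$ is projective. The \emph{Wilson line} $W_\gamma(Y)$ adds to a net transversal to $\gamma$ a strand $UY$ along $\gamma$, with the half braiding of $Y$ at each crossing.
\end{definition}

Since the half braiding is natural and multiplicative, the new strand slides over vertices and turning points. The result is therefore invariant under isotopies of the net. It also respects the defining relations because their disks can be moved off $\gamma$. We obtain a linear map $W_\gamma(Y):\snc(\Sigma;b)\to\snc(\Sigma;b')$, where $b'$ is $b$ together with the two ends of the strand. Note that a morphism of $Z(\cC)$ can be slid along a Wilson line.

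\section{The string-net description of the Drinfeld center}\label{seccenter}

We now compute the string-nets on a disk with holes. An \emph{operation} is a connected genus zero surface with one distinguished boundary circle, the \emph{output}. The other $n\ge0$ circles are the \emph{inputs}. A \emph{system of tails} $\tau$ consists of disjoint arcs from the base points of the inputs to a small interval around the base point of the output. The order of arrival numbers the inputs. In this section, labels avoid these intervals on all circles, which is no restriction up to isomorphism.

We draw an operation as a rectangle with holes whose top edge is the interval. Up to isotopy, any two systems of tails are related by the two moves in Figure~\ref{figtails} and their inverses, for these are the standard generators of the ribbon braid group.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95]
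\foreach \s in {0,4.4,8.8}{
 \begin{scope}[xshift=\s cm]
 \draw (0,0) rectangle (3.4,2.4);
 \draw (1,1.2) circle (0.27) node {\scriptsize $b_1$};
 \draw (2.3,1.2) circle (0.27) node {\scriptsize $b_2$};
 \draw[very thick,->] (2.3,1.47)--(2.3,2.4);
 \node at (1.7,-0.25) {\scriptsize $b$};
 \end{scope}}
\draw[very thick,->] (1,1.47)--(1,2.4);
\begin{scope}[xshift=4.4cm]
\draw[very thick,->] (1,1.47) to[out=90,in=90,looseness=1.6] (1.65,1.3) to[out=-90,in=180] (2.3,0.6) to[out=0,in=-90] (2.95,1.3) -- (2.95,2.4);
\end{scope}
\begin{scope}[xshift=8.8cm]
\draw[very thick,->] (1,1.47) to[out=90,in=90,looseness=1.6] (0.45,1.3) to[out=-90,in=180] (1,0.62) to[out=0,in=-90] (1.62,1.3) -- (1.62,2.4);
\end{scope}
\end{tikzpicture}
\caption{A system of tails, the result of a braid move, and the result of a twist move.}\label{figtails}
\end{figure}

Set $hb:=F|b|$. Given a net with labels $b^\vee$ on the output and $b_i$ on the inputs, lay the Wilson line $hb_i$ along the $i$-th tail and fill the $i$-th hole with the vertex $\eta:|b_i|\to Uhb_i$. The planar diagram evaluates to a morphism $|b|\to U(hb_1\otimes\dots\otimes hb_n)$. Passing to its adjoint defines
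\[
\Theta_\tau:\snc(\Sigma;b^\vee,b_1,\dots,b_n)\longrightarrow Z(\cC)(hb,hb_1\otimes\dots\otimes hb_n)\ .
\]

\begin{proposition}\label{propplanar}
\begin{pnum}
\item The map $\Theta_\tau$ is an isomorphism.
\item If a net $\Gamma'$ on an operation is glued into the $i$-th hole of a net $\Gamma$ and the tails are concatenated, then $\Theta(\Gamma\cup\Gamma')=(\id\otimes\Theta(\Gamma')\otimes\id)\circ\Theta(\Gamma)$. The identity of $b$ on the cylinder with a straight tail is sent to $\id_{hb}$.
\item A braid move changes $\Theta_\tau$ by postcomposition with $c_{hb_i,hb_{i+1}}$, and a twist move changes it by postcomposition with $\theta_{hb_i}$.
\end{pnum}
\end{proposition}

\begin{proof}
(i) The tails cut $\Sigma$ into a disk, and \eqref{eqpolygon} becomes
\[
\snc(\Sigma;b^\vee,b_1,\dots,b_n)\cong\int^{X_1,\dots,X_n\in\Proj\cC}\cC\Big(|b|,\bigotimes_iX_i^\vee\otimes|b_i|\otimes X_i\Big)\cong\cC\Big(|b|,\bigotimes_iUhb_i\Big)\ .
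\]
On a net that crosses the $i$-th tail in a single edge $X_i$, this isomorphism postcomposes with $\bigotimes_i\iota_{X_i}$. By \eqref{eqiota}, this is the evaluation that defines $\Theta_\tau$.

(ii) The part of the diagram inside the $i$-th hole evaluates to $U\Theta(\Gamma')\circ\eta$. Since $\Theta(\Gamma')$ is a morphism of $Z(\cC)$, we can slide it along the $i$-th tail to the top. The identity net evaluates to $\eta$, whose adjoint is the identity.

(iii) In the second and third picture of Figure~\ref{figtails}, slide the lower bend of the Wilson line upwards over the net and over the vertex $\eta$ in the hole. What remains is the original diagram, followed by a crossing $c$ or a curl $\theta$, respectively.
\end{proof}

\begin{corollary}\label{corcircle}
The assignment $h$ extends to a fully faithful functor $\snc(\Sone)\to Z(\cC)$ that identifies $Z(\cC)$ with the finite cocompletion of $\snc(\Sone)$, i.e.\ with the category of linear functors $\snc(\Sone)^{\mathrm{opp}}\to\vect$.
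\end{corollary}

\begin{proof}
Proposition~\ref{propplanar} for $n=1$ gives the fully faithful functor. The functor $Z(\cC)(FP,-)\cong\cC(P,U-)$ is exact for projective $P$, and it is faithful if $P$ is a projective generator. Hence the image of $h$ consists of projective objects and contains a projective generator $hb_0$. Every $hb$ is then a summand of a finite sum of copies of $hb_0$, so both categories are equivalent to the finite-dimensional right modules over $\operatorname{End}(b_0)$.
\end{proof}

\section{The Schur lemma for string-nets}\label{secschur}

The result of this section is all that we need to know about string-nets in positive genus.

\begin{theorem}\label{thmschur}
Let $\Sigma$ be a connected surface with non-empty boundary. A natural endomorphism $\psi$ of $\snc(\Sigma;-)$ that commutes with all Wilson lines is a scalar.
\end{theorem}

\begin{proof}
By \eqref{eqpolygon} and the remarks following it, $\psi$ has an eigenvector $0\ne u\in\snc(\Sigma;b)$ for some label $b$. Let $\lambda$ be its eigenvalue. We call a string-net, with any boundary label, \emph{good} if it lies in the kernel of $\psi-\lambda$. We have to show that every net is good.

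A good string-net stays good if we add a Wilson line or glue on a collar with a net in it. For projective objects $P,P'$ and a morphism $t:UFP\to P'$, we may therefore add the Wilson line $FP$ along an arc $\gamma$, preceded by $\eta$ and followed by $t$. Call this operation $W^t_\gamma$. We use it in two situations:
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item If the net misses $\gamma$ and $t$ is a retraction of $\eta$, then $W^t_\gamma$ just draws a strand $P$ along $\gamma$.
\item If the net crosses $\gamma$ in one edge $X$, then by \eqref{eqiota} the crossing becomes the vertex $t\circ\iota_X:X^\vee\otimes P\otimes X\to P'$.
\end{enumerate}

\emph{Step 1: Severing.} Choose $\gamma_1,\dots,\gamma_r$ as in \eqref{eqpolygon}, and represent $u$ by nets that cross each $\gamma_i$ in one edge. The external square of an injective cogenerator of $\cC$ is an injective cogenerator of $\cC\boxtimes\cC$. Hence there is a monomorphism $\mu:R\to J\boxtimes J$ with $J$ injective, i.e.\ projective. Fix a projective $P\neq0$, and let $t:UFP\to J\otimes P\otimes J$ be induced by $\mu$. If we write the composite $X^\vee\boxtimes X\to R\to J\boxtimes J$ as $\sum_jf_j\boxtimes g_j$, then
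\[
t\circ\iota_X=\sum_jf_j\otimes\id_P\otimes g_j\ .
\]
By (b), the operation $W^t_{\gamma_i}$ thus severs the edge that crosses $\gamma_i$, and the result misses a parallel arc $\gamma_i'$, see Figure~\ref{figsever}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95]
\draw (-1.7,0)--(1.7,0) (-1.7,2.2)--(1.7,2.2);
\draw[dashed,->] (0,0) node[below] {\scriptsize $\gamma_i$} --(0,2.2);
\draw[very thick] (-1.7,0.8)--(1.7,0.8);
\node at (1.2,1.05) {\scriptsize $X$};
\node at (3.1,1.1) {$\longmapsto\quad\sum_j$};
\begin{scope}[xshift=6.2cm]
\draw (-1.7,0)--(1.7,0) (-1.7,2.2)--(1.7,2.2);
\draw[very thick] (-0.1,0)--(-0.1,2.2) node[above] {\scriptsize $P$};
\draw[dashed] (0.25,0) node[below] {\scriptsize $\gamma_i'$} --(0.25,2.2);
\draw[very thick] (-1.7,0.8) to[out=0,in=-90] (-0.8,1.3) -- (-0.8,2.2) node[above] {\scriptsize $J$};
\draw[very thick] (1.7,0.8) to[out=180,in=-90] (0.8,1.3) -- (0.8,2.2) node[above] {\scriptsize $J$};
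\node[draw,fill=white,inner sep=2pt] at (-0.8,1.55) {\scriptsize $f_j$};
\node[draw,fill=white,inner sep=2pt] at (0.8,1.55) {\scriptsize $g_j$};
\end{scope}
\end{tikzpicture}
\caption{Severing an edge. The thin horizontal lines are parts of $\partial\Sigma$.}\label{figsever}
\end{figure}

Let $D\subset\Sigma$ be the disk that remains after removing thin open bands around the $\gamma_i'$. The good string-net $W^t_{\gamma_1}\cdots W^t_{\gamma_r}u$ is the image of a vector $v\in\snc(D;b')\cong\cC(I,|b'|)$ that we can read off from the figure: We apply $G(\mu^{\boxtimes r})$ to $u\in G(R^{\boxtimes r})$ and then insert $r$ coevaluations of $P$. The first map is injective because $G$ is exact. The second one is injective because the coevaluation is monic and $\otimes$ is exact. Hence $v\neq0$.

\emph{Step 2: Drawing.} Let $\Gamma$ be any net and $X$ the label of one of its edges. Since $v:I\to|b'|$ is monic and $X$ is injective, $\id_X\otimes v$ has a retraction $\rho$. After inserting $\id_X=\rho\circ(\id_X\otimes v)$ into the edge, we may assume that $\Gamma$ has a vertex labeled by $v$.

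Regard $\Gamma$ as a net on $\Sigma$ with a collar attached. Since $\Sigma$ is connected, an isotopy carries a small disk around this vertex onto $D$, in such a way that $\Gamma\cap D$ is the one-vertex net $v$. Then $\Gamma$ does not cross the long sides of the bands. In each band, we stretch a generic cross section over the whole length, which pushes everything else into the collar and leaves only strands parallel to $\gamma_i'$. Now $\Gamma$ arises from $v$ by drawing strands as in (a) and gluing on a collar. Therefore $\Gamma$ is good.
\end{proof}

\section{The string-net modular functor and the comparison in genus zero}\label{secmf}

We first recall the definitions from \cite[Section~3]{BW}. Let $\Surf$ be the groupoid-valued modular operad of connected surfaces and mapping classes. For a \emph{disk in $\Sigma$}, i.e.\ an oriented embedding $d$ of $\Disk$ into the interior, we denote by $\Sigma^d$ the surface with this disk removed.

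An \emph{extension} is a map $\cQ\to\Surf$ of groupoid-valued modular operads with the following properties and structure. We call the objects of the homotopy fiber $\cQ_\Sigma$ the \emph{lifts} of $\Sigma$.
\begin{enumerate}[label=(E\arabic*),itemsep=0pt]
\item Each $\cQ_\Sigma$ is non-empty and connected.
\item A section $s$ over genus zero is given. Thus genus zero surfaces have preferred lifts, compatibly with mapping classes and with the gluings that stay in genus zero.
\item (Insertion of vacua.) \emph{Capping}, i.e.\ gluing in $s(\Disk)$, is an equivalence $\cQ_{\Sigma^d}\to\cQ_\Sigma$.
\end{enumerate}

A \emph{modular functor} $(\cQ,\fF)$ is an extension together with a modular $\cQ$-algebra in finite categories and right exact functors. The latter consists of a finite category $\cA$ with a non-degenerate symmetric pairing $\kappa$ and copairing $\Delta$, of right exact functors $\fF(\Sigma,q):\cA^{\boxtimes\pi_0\partial\Sigma}\to\vect$ that depend functorially on the lifted surface $(\Sigma,q)$, and of coherent isomorphisms that identify the value on the cylinder with $\kappa$ and gluing with the insertion of $\Delta$. We omit preferred lifts from the notation.

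To give an equivalence of two $\cQ$-algebras on the same category, it suffices to give isomorphisms between their values that are natural in $(\Sigma,q)$ and compatible with gluing. Here the two copairings are identified by means of the isomorphism for the cylinder. We write $\varphi_1*\varphi_2$ for the isomorphism induced on a glued surface. Two modular functors are \emph{equivalent} if they are joined by a zigzag of maps $(\cQ,\fF)\to(\cQ',\fF')$, each consisting of a map of extensions $g:\cQ\to\cQ'$ and an equivalence $\fF\simeq g^*\fF'$.

For an operation $\Sigma$, contracting the output with $\Delta$ turns $\fF(\Sigma)$ into a functor $\fF^\flat(\Sigma):\cA^{\boxtimes n}\to\cA$, and gluing along the output becomes substitution. These functors make $\cA$ a framed $E_2$-algebra, i.e.\ a balanced braided category~\cite{SW}. Explicitly, each system of tails identifies $\fF^\flat(\Sigma)$ with the $n$-fold monoidal product, compatibly with diffeomorphisms and gluing, and the two moves in Figure~\ref{figtails} give the braiding and the balancing. This is the \emph{underlying balanced braided category} of $\fF$.

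\begin{proposition}\label{propmf}
The finite cocompletion $\SNC$ of $\snc$ is a modular functor over the trivial extension $\Surf$. Its underlying balanced braided category is $Z(\cC)$.
\end{proposition}

\begin{proof}
String-net spaces are finite-dimensional. For surfaces with boundary, this is \eqref{eqpolygon}. For closed ones, it follows by excision along a small circle, since a coend over $\snc(\Sone)$ is a quotient of its term at the generator $b_0$. By Corollary~\ref{corcircle}, $\snc(\Sigma;-)$ therefore extends uniquely to a right exact functor $\SNC(\Sigma)$ on a Deligne power of $Z(\cC)$, and natural transformations extend uniquely as well. By the co-Yoneda lemma, the pairing given by the cylinder has the copairing $\Delta=\int^bh(b^\vee)\boxtimes hb$. Lemma~\ref{lemexcision} provides the gluing isomorphisms. All coherence diagrams commute because their maps are given by gluing or transporting nets.

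We have $Z(\cC)(hb,\SNC^\flat(\Sigma)(hb_1,\dots,hb_n))\cong\snc(\Sigma;b^\vee,b_1,\dots,b_n)$. Hence the second statement is exactly Proposition~\ref{propplanar}.
\end{proof}

For the rest of the article, $(\cQ,\fF)$ is a modular functor whose underlying balanced braided category is $\cA=Z(\cC)$.

\begin{proposition}\label{propgenuszero}
There are isomorphisms $\varphi_\Sigma:\SNC(\Sigma)\to\fF(\Sigma)$ for all connected genus zero surfaces that are natural in $\Sigma$ and satisfy $\varphi_{\Sigma_1\cup\Sigma_2}=\varphi_{\Sigma_1}*\varphi_{\Sigma_2}$ for gluings along one circle.
\end{proposition}

\begin{proof}
\emph{Step 1: The disk.} Being right exact, $\fF(\Disk)$ is of the form $\cA(-,K)^*$ for an object $K$. The cylinder is a capped pair of pants, so
\[
\kappa(X,Y)\cong\cA(X\otimes Y,K)^*\cong\cA(Y,X^\vee\otimes K)^*\ .
\]
Since $\kappa$ is non-degenerate, $\cA(-,I)^*$ is isomorphic to some $\kappa(X,-)$. Thus $K$ is invertible. The Dehn twists at the two ends of the cylinder agree, which gives $\theta_{X^\vee\otimes K}=(\theta_X)^\vee\otimes\id_K$.

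The same reasoning applies to the object $K'$ for $\SNC$. Write $K'=K\otimes L$ with $L$ invertible. Every object $Y$ is isomorphic to some $X^\vee\otimes K$, so comparing the two identities yields $\theta_{Y\otimes L}=\theta_Y\otimes\id_L$. For $Y=I$, we get $\theta_L=\id_L$. The balancing axiom then gives $c_{L,Y}c_{Y,L}=\id$ for all $Y$. By (A3), $L\cong I$, and we can choose an isomorphism $e:\SNC(\Disk)\to\fF(\Disk)$.

\emph{Step 2: All genus zero surfaces.} For an operation $\Sigma$, a system of tails identifies both $\SNC^\flat(\Sigma)$ and $\fF^\flat(\Sigma)$ with the monoidal product. The resulting isomorphism $\chi_\Sigma$ between them is independent of the tails, because the two moves act in the same way on both sides. It is thus natural in $\Sigma$ and compatible with substitution.

For any genus zero surface $\Sigma$, choose a disk $d$, regard $\Sigma^d$ as an operation with output $\partial d$, and define $\varphi_\Sigma$ as the horizontal composite $e\circ\chi_{\Sigma^d}$. Any two disks are related by a diffeomorphism of $\Sigma$ that is isotopic to the identity. By naturality of $\chi$, the isomorphism $\varphi_\Sigma$ is therefore independent of $d$ and natural in $\Sigma$.

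Given a gluing $\Sigma_1\cup\Sigma_2$, regard the gluing circle as the output of $\Sigma_2$ and choose $d$ in $\Sigma_1$. This gives
\begin{equation}\label{eqmodule}
\varphi_{\Sigma_1\cup\Sigma_2}=\varphi_{\Sigma_1}\circ\chi_{\Sigma_2}\ .
\end{equation}
If $\Sigma_1$ is the cylinder, \eqref{eqmodule} says that $\varphi_{\Sigma_2}$ is obtained from $\chi_{\Sigma_2}$ by applying the pairings. Equivalently, $\chi_{\Sigma_2}$ is obtained from $\varphi_{\Sigma_2}$ by contracting with the copairings. Inserting this into \eqref{eqmodule} for general $\Sigma_1$ gives the claim.
\end{proof}

\section{The comparison theorem}\label{seccomparison}

We can now pass to arbitrary genus and prove the main result:

\begin{theorem}\label{thmmain}
Let $\cC$ be a pivotal finite tensor category. Every modular functor whose underlying balanced braided category is $Z(\cC)$ is equivalent to $\SNC$. In particular, $\SNC$ is equivalent to the Lyubashenko modular functor of $Z(\cC)$.
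\end{theorem}

A \emph{marking} $m$ of a connected lifted surface $(\Sigma,q)$ consists of a finite family $a$ of disjoint parametrized simple closed curves that cut $\Sigma$ into genus zero pieces, and an isomorphism $q_a\to q$ in $\cQ_\Sigma$, where $q_a$ is glued from the preferred lifts of the pieces. Markings exist by (E1). Gluing the isomorphisms of Proposition~\ref{propgenuszero} for the pieces gives an isomorphism
\[
\varphi_m:\SNC(\Sigma)\longrightarrow\fF(\Sigma,q_a)\longrightarrow\fF(\Sigma,q)\ .
\]
We will modify markings in three ways:
\begin{enumerate}[label=(M\arabic*)]
\item Markings can be glued, with the gluing circles as new curves, and this glues the $\varphi_m$. They can be transported along a morphism $f$ of $\cQ$ (after choosing a representative of the mapping class), and $\varphi_{fm}=\fF(f)\,\varphi_m\,\SNC(f)^{-1}$.

\item Curves can be added, and they can be deleted as long as all pieces keep genus zero. By (E2) this changes $q_a$ by a canonical isomorphism, and by Proposition~\ref{propgenuszero} it does not change $\varphi_m$.

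\item By (E3), a disk $d$ in $\Sigma$ determines a lift $q^d$ of $\Sigma^d$ whose capping is identified with $q$, uniquely up to unique isomorphism. If $d$ misses $a$, there is a unique marking $m^d$ of $(\Sigma^d,q^d)$ with curves $a$ that gives back $m$ after capping and deleting $\partial d$. Thus $\varphi_m=\varphi_{m^d}*\varphi_\Disk$. By uniqueness, $m\mapsto m^d$ commutes with (M1) and (M2).
\end{enumerate}

Fix two markings $m$ and $m'$ of $(\Sigma,q)$. We consider the automorphism $\psi:=\varphi_{m'}^{-1}\varphi_m$ of $\SNC(\Sigma)$ and, for each disk $d$ missing the curves of both markings, the automorphism $\psi^d:=\varphi_{m'^d}^{-1}\varphi_{m^d}$ of $\SNC(\Sigma^d)$.

\begin{lemma}[Moving a hole]\label{lemhole}
Let $(d_t)_{t\in[0,1]}$ be an isotopy of sufficiently small disks in $\Sigma$ such that $d_0$ and $d_1$ miss the curves of $m$ and $m'$. Let $g_t:\Sigma^{d_0}\to\Sigma^{d_t}$ be induced by an ambient isotopy extending it. Then $\SNC(g_1)\,\psi^{d_0}=\psi^{d_1}\,\SNC(g_1)$.
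\end{lemma}

\begin{proof}
After capping, $g_t$ is the trivial mapping class. By (E3) it has a unique lift $\tilde g_t:(\Sigma^{d_0},q^{d_0})\to(\Sigma^{d_t},q^{d_t})$ that caps to the identity of $(\Sigma,q)$. On the open set of those $t$ for which $d_t$ misses the curves $a$ of $m$, define
\[
\xi_m(t):=\fF(\tilde g_t)^{-1}\,\varphi_{m^{d_t}}\,\SNC(g_t)\ .
\]
This function is locally constant. Indeed, while the disk stays in one piece, the ambient isotopy can be supported in that piece. Its lift is then the one given by the section $s$, by uniqueness, and $\varphi$ is natural in genus zero.

Let $\bar a$ be a parallel copy of $a$, and let $\bar m$ be obtained from $m$ by adding $\bar a$ and then deleting $a$. We take the disks so small that none of them meets both $a$ and $\bar a$. Then the domains of $\xi_m$ and $\xi_{\bar m}$ cover $[0,1]$, and by (M2) the two functions agree on the intersection. Hence $\xi_m(0)=\xi_m(1)$. The same holds for $m'$, and $\fF(\tilde g_1)$ cancels in $\xi_{m'}(1)^{-1}\xi_m(1)$.
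\end{proof}

\begin{proposition}\label{propscalar}
If $\partial\Sigma\neq\emptyset$, then $\psi$ is a scalar.
\end{proposition}

\begin{proof}
By Theorem~\ref{thmschur}, it suffices to show that $\psi$ commutes with each Wilson line $W_\gamma(Y)$. Attach a collar $N=\partial\Sigma\times[0,1]$ with its preferred lift, and extend both markings by gluing. On $\Sigma\cup N$, and on $\Sigma\cup N^d$ for any disk $d$ in $N$, the automorphism determined by the two markings is $\psi*\id$. In other words, it sends a string-net $v\cup w$ with $v$ on $\Sigma$ to $\psi(v)\cup w$. Under $\Sigma\cup N\cong\Sigma$, this is $\psi$ again.

Prolong $\gamma$ straight through $N$, and choose small disks $d_0$ and $d_1$ in $N$ centered on its initial and its final segment. Starting from a net on $\Sigma$, perform three steps:
\begin{pnum}
\item Extend the net straight through $N$, remove $d_0$, and draw a strand $UY$ from the initial point of $\gamma$ to the hole.
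\item Slide the hole to $d_1$ by an ambient isotopy that preserves $\gamma$. The hole drags the new strand behind it and pushes the net ahead of it.
\item Lay the Wilson line $Y$ along the rest of $\gamma$, which lies in $N$, and fill the hole with a straight strand $UY$.
\end{pnum}
Once the hole is filled, we can undo the isotopy and see that the composite is $W_\gamma(Y)$. Steps (i) and (iii) affect only the part of the string-net in the collar, so they commute with $\psi$. Step (ii) commutes with $\psi*\id$ by Lemma~\ref{lemhole}.
\end{proof}

It remains to record these scalars in an extension.

\begin{proof}[Proof of Theorem~\ref{thmmain}]
For two markings of $(\Sigma,q)$, we define $[m:m']\in k^\times$ such that
\begin{equation}\label{eqratio}
\varphi_m=[m:m']\,\varphi_{m'}\ .
\end{equation}
If $\partial\Sigma\ne\emptyset$, this scalar exists by Proposition~\ref{propscalar}, and it is unique because $\SNC(\Sigma)\neq0$. For closed $\Sigma$, the space $\SNC(\Sigma)$ can vanish, so we set $[m:m']:=[m^d:m'^d]$ for a disk $d$ missing all curves. Then \eqref{eqratio} follows by capping. Two disjoint disks give the same value, as one sees by removing both and capping either one. Comparing with a small third disk, we find that the value does not depend on $d$ at all.

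These scalars satisfy $[m:m'][m':m'']=[m:m'']$, are multiplicative under gluing, are invariant under simultaneous transport, and equal $1$ if the markings differ by an isotopy or by (M2). For surfaces with boundary, all of this follows from uniqueness. For closed surfaces, it follows from that case by removing a disk that misses all curves involved, after dividing an isotopy into small steps.

Let $\cQ'$ be the modular operad whose objects are the marked lifted surfaces $(\Sigma,q,m)$, whose morphisms are all morphisms of $\cQ$, and whose gluing is (M1). Forgetting the marking is an equivalence $\pi:\cQ'\to\cQ$. Thus $p:\cQ'\to\Surf$ is an extension, with the section given by the preferred lifts and their markings without curves. For $f:(\Sigma,q,m)\to(\Sigma',q',m')$, set $\lambda(f):=[m':fm]$. By (M1) and \eqref{eqratio},
\begin{equation}\label{eqintertwine}
\varphi_{m'}\,\SNC(f)=\lambda(f)\,\fF(f)\,\varphi_m\ .
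\end{equation}
By the properties just listed, $\lambda$ is well-defined and multiplicative under composition and gluing. It is $1$ on the coherence isomorphisms of $\cQ'$ and of its section, because these match the markings up to isotopy and (M2). Hence $\lambda$ is a map of modular operads to the one-object groupoid $Bk^\times$, in which all gluings are given by multiplication.

The product $\cQ\times Bk^\times$ is again an extension. Let $\fF^\times$ be the algebra over it that is given by $\fF$, with $k^\times$ acting by scalars. The $\varphi_m$ are compatible with gluing by (M1) and natural by \eqref{eqintertwine}, so they form an equivalence $p^*\SNC\simeq(\pi,\lambda)^*\fF^\times$. This gives the required zigzag
\[
(\Surf,\SNC)\xleftarrow{\ p\ }(\cQ',p^*\SNC)\xrightarrow{\ (\pi,\lambda)\ }(\cQ\times Bk^\times,\fF^\times)\xleftarrow{\ (\id,1)\ }(\cQ,\fF)\ .
\]
The Lyubashenko modular functor of $Z(\cC)$ is constructed in \cite[Section~8.4]{BW} as a modular functor that extends the balanced braided category $Z(\cC)$, so the statement applies to it.
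\end{proof}

\section{Applications}

The proof exhibits the comparison isomorphism explicitly. We spell this out for a single surface:

\begin{corollary}
Let $\fF$ be the Lyubashenko modular functor of $Z(\cC)$. For any decomposition of a connected surface $\Sigma$ into genus zero pieces, gluing the isomorphisms of Proposition~\ref{propgenuszero} gives an isomorphism from $\SNC(\Sigma)$ to the value of $\fF$ on $\Sigma$. Up to a scalar, it is independent of the decomposition and intertwines the mapping class group actions.
\end{corollary}

\begin{proof}
These are the equations \eqref{eqratio} and \eqref{eqintertwine}.
\end{proof}

Since mapping classes act linearly on string-nets, we recover the observation of \cite[Section~8]{MSWY} that Lyubashenko's projective representations for $Z(\cC)$ can be linearized. Finally, Proposition~\ref{propmf} and the first statement of Theorem~\ref{thmmain} do not presuppose any construction of modular functors. They therefore give an independent proof of the following case of the results of \cite{BW,MW24}:

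\begin{corollary}
For any pivotal finite tensor category $\cC$, the balanced braided category $Z(\cC)$ underlies a modular functor, and this modular functor is unique up to equivalence.
\end{corollary}

\end{document}
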